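\documentclass[parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{unntheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reee}{\operatorname{Re}}

\title{On linear operators of positive entropy and the intersection of their spectrum with the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a linear operator with an ergodic invariant measure of positive entropy realizes every ergodic extension of this measure. If the measure is Bernoulli, or has a finite first moment on a Banach space, then the operator realizes every ergodic system of positive entropy. No eigenvectors and no geometric properties of the space are required, and the statement fails for each non-trivial system of zero entropy. We also prove that positive entropy forces the spectrum to meet the unit circle in a set of positive measure, and we determine the spectra of the operators that realize all ergodic systems of positive entropy with full support.
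\end{abstract}

\section{Introduction and main results}
Let $T$ be a continuous linear operator on a separable \textbf{F-space} $X$, that is, on a separable, completely metrizable topological vector space. A \textbf{system} is an invertible measure preserving transformation of a standard probability space. We say that $T$ \textbf{realizes} a system by $\nu$ if $\nu$ is a $T$-invariant Borel probability measure and $(X,\nu,T)$ is isomorphic to the system. An invariant probability measure is called \textbf{Bernoulli} if its natural extension is isomorphic to a non-trivial Bernoulli shift. Factors and extensions of an invariant measure are those of its natural extension, and $h$ denotes the Kolmogorov--Sinai entropy. If $T$ has an ergodic measure of full support, then by Birkhoff's theorem it is \textbf{frequently hypercyclic}: some orbit visits each non-empty open set along a set of times of positive lower density.

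Invariant measures are usually obtained from unimodular eigenvectors, cf.\ \cite{BG} and \cite{BM}. In the opposite direction, S.~Shkarin \cite{Sh} proved that the spectrum $\sigma(T)$ of a frequently hypercyclic Banach space operator is perfect. H.-P.~Beise \cite{Be} excluded several cases in which $\sigma(T)$ has only finitely many points on the unit circle $\T$, and asked how small $\sigma(T)\cap\T$ can be. We are concerned with the upper end of this scale. Which operators have rich measurable dynamics, and how large must $\sigma(T)\cap\T$ be for that?

E.~Glasner and B.~Weiss \cite{GW} found weighted shifts which are \textbf{universal}, that is, which realize every aperiodic ergodic system by a measure of full support. S.~Grivaux \cite{Gr} gave a criterion for universality based on unconditionally summable two-sided orbits. The necessary conditions in \cite{Gr} concern measures with a second moment on a Hilbert space. This is a real restriction: building on work of Steenbeck, G.~Zhao \cite{Zh} constructed universal operators without unimodular eigenvalues whose non-trivial invariant measures have no finite moment of positive order. For compact dynamical systems, realization theorems go back to W.~Krieger \cite{Kr} and rest on specification properties, cf.\ \cite{QS}.

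We show that for a linear operator a single measure of positive entropy can replace such assumptions. The following result \cite[Theorem A]{Au} will provide the independent random variables that we need.

\begin{unntheorem}[Austin]
Let $Y$ be a factor of an ergodic system $\Omega$ and $\varepsilon>0$. Then $\Omega$ splits as a product $\widetilde Y\times B$, where $B$ is a possibly trivial Bernoulli shift and the factor $\widetilde Y$ contains $Y$ and has relative entropy less than $\varepsilon$ over it.
\end{unntheorem}

Our main result is the following.

\begin{theorem}\label{main}
Let $T$ be an operator on a separable F-space, $\mu$ an ergodic invariant measure of positive entropy and $\varepsilon>0$. Then $\mu$ has a factor $Y$ with $h(Y)<\min\{\varepsilon,h(\mu)\}$ such that $T$ realizes every ergodic extension $\Omega$ of $Y$ with $h(\Omega)>h(Y)$, by a measure whose support contains $\supp\mu$. If $\mu$ is Bernoulli, then $Y$ can be taken trivial.
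\end{theorem}

\begin{corollary}\label{cor}
Let $T$ and $\mu$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(1)] $T$ realizes every ergodic extension of $\mu$. In particular, every ergodic system is a factor of a system realized by $T$.
\item[(2)] Every number in $(0,\infty]$ is the entropy of an ergodic measure for $T$.
\item[(3)] If $\mu$ is Bernoulli, then $T$ realizes every ergodic system of positive entropy.
\item[(4)] The conclusion of (3) also holds if $X$ is a Banach space and $\int\|x\|\,d\mu(x)<\infty$.
\end{enumerate}
If $\mu$ has full support, the measures in (1), (2) and (3) can be chosen with full support.
\end{corollary}

The next result shows that the class of systems in (3) is the largest possible. In particular, an operator with a Bernoulli measure of full support need not be universal.

\begin{theorem}\label{sharp}
For every system $\Omega$ of zero entropy there is an invertible operator on a separable reflexive Banach space which has a Bernoulli measure of full support and realizes no non-trivial factor of $\Omega$.
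\end{theorem}

Finally, we determine the size of $\sigma(T)\cap\T$ at which these phenomena begin.

\begin{theorem}\label{spec}
\begin{enumerate}
\item[(1)] Let $T$ be an operator on a separable complex Banach space such that $\sigma(T)\cap\T$ has Lebesgue measure zero in $\T$. Then every invariant probability measure for $T$ has zero entropy.
\item[(2)] For a non-empty compact set $K\subset\C$ the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is the spectrum of an operator on a separable complex Banach space that has an invariant measure of full support and completely positive entropy.
\item[(b)] $K$ is the spectrum of an operator on $\ell_2$ that realizes every ergodic system of positive entropy by a measure of full support.
\item[(c)] Every non-empty subset of $K$ that is closed and open in $K$ meets $\T$ in a set of positive Lebesgue measure.
\end{enumerate}
\end{enumerate}
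\end{theorem}

For measures with a second moment, part (1) follows from the Rokhlin--Sinai theorem on Lebesgue spectrum. Here no moment is assumed.

Theorem \ref{main} is proved in two steps. In Section 2 we use linearity to replace an arbitrary source of independent randomness by one of arbitrarily small entropy. In Section 3 we make the resulting maps injective. The second step combines Shannon's random codes with the Baire category approach of Burton and Rothstein, cf.\ \cite{BKS}. The proofs of the main results are completed at the end of the paper.

We refer to \cite{Gl} for entropy theory. We use Ornstein's theorems \cite{Or} that Bernoulli shifts of equal, possibly infinite, entropy are isomorphic and that their factors are Bernoulli. By a \textbf{finite Bernoulli shift} we mean one with a finite alphabet and positive entropy. Thus every non-trivial Bernoulli shift is isomorphic to an infinite product of finite Bernoulli shifts.

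\section{Reduction of the randomness in equivariant maps}
We start with some notation. Fix a complete translation invariant metric on $X$ and put $|u|:=\min\{1,\dist(u,0)\}$. The transformation of a system is denoted by $S$, its measure by $P$, and we write $x_j:=x\circ S^j$ for a function $x$ on it. The measurable maps from a system $\Omega$ to $X$ form a complete metric space under $d(x,y):=\E|x-y|$. Such a map is \textbf{equivariant} if $x\circ S=T\circ x$ almost everywhere. The equivariant maps form a closed linear subspace $\Eq(\Omega)$. Maps defined on a factor are also regarded as maps on the whole system.

Let $\Xi$ be the shift on $[0,1]^\Z$ with the product of the Lebesgue measures. A countable power of $\Xi$ is isomorphic to $\Xi$, so that additional independent i.i.d.\ sequences can always be absorbed into $\Xi$. For $x\in\Eq(\Omega\times\Xi)$, let $A_x(\omega)$ be the closed affine hull of the support of the law of $x(\omega,\cdot)$. A map on an extension of $\Omega$ \textbf{has values in $A_x$} if its value at almost every point above $\omega$ lies in $A_x(\omega)$, for almost every $\omega$.

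For every $\varepsilon>0$, the map $x$ has a \textbf{local $\varepsilon$-approximation} $F$. By this we mean that there are a partition $q:[0,1]\to\A$ into finitely many intervals of equal length and an integer $L$ such that $F:\Omega\times\A^\Z\to X$ depends only on $\omega$ and the letters $a_{-L},\dots,a_L$, and
\[
\E|x(\omega,\xi)-F(\omega,q(\xi))|<\varepsilon .
\]
Here $q$ is applied to each coordinate.

Now let $\Omega$ be aperiodic and ergodic, and $\Q:\Omega\to Q$ a finite partition. Let $B$ be a finite Bernoulli shift, whose points are denoted by $\beta$, and let $p<1$ be the largest probability of a letter. For each $N$ we fix a set $C\subset\Omega$ that is maximal, modulo null sets, among the sets with $C,SC,\dots,S^{N-1}C$ disjoint. The integers $s$ with $S^s\omega\in C$ are the \textbf{markers} of $\omega$. They cut $\Z$ into \textbf{blocks}, each of which starts with a marker and has length between $N$ and $2N$. The \textbf{message} of the block starting at $s$ is
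\[
m=\Big(\big(\Q(S^{s+j}\omega)\big)_{|j|\le 2N},\ (\beta_{s+j})_{0\le j<N}\Big).
\]
A \textbf{code} is a family $\theta=(\theta_{m,j})$ of letters from $\A$, where $m$ ranges over the finitely many messages and $0\le j<2N$. We choose $\theta$ uniformly at random. For $n$ in the above block we set $a^\theta_n:=\theta_{m,n-s}$, and we define
\[
g^\theta(\omega,\beta):=F(\omega,a^\theta).
\]
For every bounded measurable $\Psi:\Omega\times X\to\R$ we have
\begin{equation}\label{law}
\int\Psi(\omega,g^\theta)\,dP\ \longrightarrow\ \E\,\Psi\big(\omega,F(\omega,q(\xi))\big)\qquad(N\to\infty)
\end{equation}
in probability with respect to $\theta$. Indeed, outside a set of measure at most $2L/N$ the interval $[-L,L]$ lies in one block, and then $(a^\theta_n)_{|n|\le L}$ is uniformly distributed as a function of $\theta$. So the means converge. The variances tend to zero because different messages use independent letters, and two independent points have the same message at time $0$ with probability at most $p^N$.

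The following lemma contains the main idea. The sequence $a^\theta$ may have very little entropy, so it cannot be inserted into $x$. However, if the blocks are cut into sufficiently many pieces, then a single piece of each block can be inserted. The results are put together by an affine combination.

\begin{lemma}\label{step}
Let $x\in\Eq(\Omega\times\Xi)$ and let $F$ be a local $\varepsilon$-approximation of $x$. For all large $N$ there are maps $x^\theta\in\Eq(\Omega\times B\times\Xi)$ with values in $A_x$ such that $\E_\theta\,d(x^\theta,g^\theta)<3\varepsilon$.
\end{lemma}

\begin{proof}
Choose $r$ with $|\A|^{2/r}p<1$. We cut each block, by a rule depending only on its length, into $r$ consecutive pieces whose lengths differ by at most one. The $i$-th piece is said to have colour $i$.

Fix $\omega$ and a piece $I$, and put $k:=|\A|^{|I|}\le|\A|^{2N/r+1}$. Let $\pi_I^\theta$ be the law of the word $a^\theta_I:=(a^\theta_n)_{n\in I}$ as a function of $\beta$. For each word $w$, the number $\pi^\theta_I(w)$ is a weighted sum of independent indicator variables in $\theta$, with weights at most $p^N$. It has mean $1/k$ and variance at most $p^N/k$. Hence
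\begin{equation}\label{hash}
\E_\theta\sum_w\big|\pi^\theta_I(w)-1/k\big|\le\sqrt{kp^N},
\end{equation}
which tends to zero uniformly in $\omega$ and $I$. This is the computation behind the leftover hash lemma \cite{ILL}.

Now fix $\theta$. Using a new uniform variable attached to the first site of $I$, we couple $a^\theta_I$ with a uniformly distributed word $a'_I$ in such a way that the probability of $a'_I\ne a^\theta_I$ is the total variation distance of their laws. Using a new uniform variable at each site $n$, we choose $\zeta_n$ uniformly in the interval $q^{-1}(a'_n)$. Let $\eta$ be a further independent point of $\Xi$. For $i=1,\dots,r$, let $\eta^i$ be equal to $\zeta$ on the pieces of colour $i$ and to $\eta$ elsewhere.

Given $\omega$, the word $a'_I$ depends on $\beta$ only through the block containing $I$, and different pieces of the same colour lie in different blocks. Consequently, each pair $(\omega,\eta^i)$ has exactly the law of $\Omega\times\Xi$. The construction commutes with the shifts. Therefore
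\[
x^\theta:=\sum_{i=1}^r x(\omega,\eta^i)-(r-1)\,x(\omega,\eta)
\]
is defined almost everywhere, is equivariant and has values in $A_x$.

Choose $M\ge L$, independently of $N$, such that $x$ is at distance less than $\varepsilon/(2r)$ from a function of $\omega$ and $\xi_{-M},\dots,\xi_M$. Let $I$ be the piece containing $0$ and $i(\omega)$ its colour. The event $G$ that $[-M,M]\subset I$ has probability tending to one. On $G$ we have $\eta^j=\eta$ on $[-M,M]$ for all $j\ne i(\omega)$. Thus
\[
\E\,1_G\,\big|x^\theta-x(\omega,\eta^{i(\omega)})\big|\le\sum_{j=1}^r\E\,1_{G\cap\{i(\omega)\ne j\}}\big|x(\omega,\eta^j)-x(\omega,\eta)\big|<\varepsilon .
\]
The pair $(\omega,\eta^{i(\omega)})$ also has the law of $\Omega\times\Xi$. So $x(\omega,\eta^{i(\omega)})$ is at distance less than $\varepsilon$ from $F(\omega,q(\eta^{i(\omega)}))$. On $G$ the latter equals $g^\theta$ unless $a'_I\ne a^\theta_I$. By (\ref{hash}) we obtain $\E_\theta\,d(x^\theta,g^\theta)\le2\varepsilon+o(1)$.
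\end{proof}

\begin{lemma}\label{iter}
Let $\Omega$ be aperiodic and ergodic, and $B'$ a finite Bernoulli shift. If $x\in\Eq(\Omega\times\Xi)$ and $g:\Omega\to X$ satisfy $d(x,g)<\varepsilon$, then there is $y\in\Eq(\Omega\times B')$ with values in $A_x$ and $d(y,g)<4\varepsilon$.
\end{lemma}

\begin{proof}
Write $B'=\prod_{k\ge1}B_k$ with finite Bernoulli shifts $B_k$, and put $\Omega_k:=\Omega\times B_1\times\dots\times B_k$ and $\varepsilon_k:=2^{-k}\varepsilon$. Starting from $x^{(0)}=x$ and $g^{(0)}=g$, we construct $x^{(k)}\in\Eq(\Omega_k\times\Xi)$ with values in $A_x$ and $g^{(k)}:\Omega_k\to X$ such that
\[
d(x^{(k)},g^{(k)})<\varepsilon_k\quad\text{and}\quad d(g^{(k+1)},g^{(k)})<2\varepsilon_k .
\]
Apply Lemma \ref{step} to $\Omega_k$, $B_{k+1}$, the trivial partition and a local $\varepsilon_k/12$-approximation of $x^{(k)}$. For large $N$, at least half of the codes satisfy $d(x^\theta,g^\theta)<\varepsilon_k/2$. By (\ref{law}), the proportion of codes with $d(g^\theta,g^{(k)})<2\varepsilon_k$ tends to one. A code with both properties yields $x^{(k+1)}$ and $g^{(k+1)}$.

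The maps $g^{(k)}$ converge to a map $y$ on $\Omega\times B'$ with $d(y,g)<4\varepsilon$. On $\Omega\times B'\times\Xi$ we also have $x^{(k)}\to y$. Hence $y$ is equivariant and has values in $A_x$.
\end{proof}

Applying Lemma \ref{iter} over $\Omega\times B$ to each pair $x^\theta,g^\theta$ from Lemma \ref{step}, we arrive at the result of this section.

\begin{proposition}\label{derand}
Let $x\in\Eq(\Omega\times\Xi)$, let $F$ be a local $\varepsilon$-approximation of $x$ and $B'$ a finite Bernoulli shift. For all large $N$ there are maps $y^\theta\in\Eq(\Omega\times B\times B')$ with values in $A_x$ such that $\E_\theta\,d(y^\theta,g^\theta)<12\varepsilon$.
\end{proposition}

\section{Construction of isomorphisms by means of random codes}
For $x\in\Eq(\Omega\times\Xi)$ let $V_x(\omega):=A_x(\omega)-A_x(\omega)$, a closed linear subspace of $X$. We denote by $h(x\mid\Omega)$ the relative entropy of the process $(x_j)_{j\in\Z}$ over $\Omega$. For ergodic $\Omega$, the extension $\Omega\times\Xi\to\Omega$ has completely positive relative entropy (cf.\ \cite{Th}). Thus $h(x\mid\Omega)>0$ unless $x$ is a function of $\omega$ alone.

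\begin{lemma}\label{noise}
Let $\Omega$ be ergodic of finite entropy and $v\in\Eq(\Omega\times\Xi)$.
\begin{enumerate}
\item[(1)] There is $w\in\Eq(\Omega\times\Xi)$ such that the law of $w(\omega,\cdot)$ has support $V_v(\omega)$ for almost every $\omega$.
\item[(2)] If $v$ is not a function of $\omega$ alone, then for all $H,\gamma>0$ there is $w\in\Eq(\Omega\times\Xi)$ with values in $V_v$ such that $d(w,0)<\gamma$ and $h(w\mid\Omega)>H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi'$ arise from $\xi$ by resampling each coordinate independently with probability $t>0$. If $D,D'\subset\Xi$ have positive measure, then $P(\xi\in D,\xi'\in D')>0$. Indeed, for large $M$ there are two sets of positive measure in $[0,1]^{[-M,M]}$ on which the conditional probability of $D$, respectively $D'$, exceeds $2/3$. With positive probability, the restrictions of $\xi$ and $\xi'$ lie in the first and the second set, and their remaining coordinates are independent of these restrictions.

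Let $Z(\omega)$ be the support of the law of $v(\omega,\cdot)$. It follows that, given $\omega$, the support of $v(\omega,\xi)-v(\omega,\xi')$ contains $Z(\omega)-Z(\omega)$. By local approximation, this difference tends to zero in probability as $t\to0$.

Let $(c_k)$ run through a countable dense set of scalars, taking each value infinitely often. Take independent pairs $(\xi^k,\xi'^k)$ as above, with $t_k$ so small that $w^{(k)}:=c_k(v(\omega,\xi^k)-v(\omega,\xi'^k))$ satisfies $d(w^{(k)},0)<2^{-k}$. Put $w:=\sum_kw^{(k)}$. For almost every $\omega$ this is an almost surely convergent series of independent vectors in $V_v(\omega)$, each of which has $0$ in its support. So the support of the sum contains all finite sums $\sum_kc_ku_k$ with $u_k\in Z(\omega)-Z(\omega)$. These are dense in $V_v(\omega)$.

(2) Let $h_*$ be the supremum of $h(w\mid\Omega)$ over all equivariant $w$ with values in $V_v$. By (1), $h_*>0$. Multiplication by a non-zero scalar does not change the entropy, so it suffices to show $h_*=\infty$.

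Suppose that $h_*<\infty$ and choose $w$ with $h(w\mid\Omega)>2h_*/3$. Let $w'$ be a copy of $w$ that is independent of it given $\omega$, and let $u:=w+tw'$ with $t\ne0$. The pairs $(w,u)$ and $(w,w')$ generate the same factor, whence
\[
2h(w\mid\Omega)=h(u\mid\Omega)+h(w\mid u,\Omega).
\]
There is a finite partition $\Pa$ of $X$, with boundaries that are null for the law of $w$, such that $h(w\mid\Pa(w),\Omega)<h_*/6$. As $t\to0$ we have $P(\Pa(u)\ne\Pa(w))\to0$. So for small $t$ the conditional entropy of $\Pa(w)$ given $\Pa(u)$ is less than $h_*/6$. Then $h(w\mid u,\Omega)<h_*/3$ and $h(u\mid\Omega)>h_*$, a contradiction.
\end{proof}

On $X^n$ we use the metric $d_n(u,t):=\frac1n\sum_j|u_j-t_j|$. Part (1) of the next lemma is the argument behind Katok's entropy formula \cite{Ka}.

\begin{lemma}\label{ball}
Let $\Omega$ be ergodic and $x\in\Eq(\Omega\times\Xi)$ with $h(x\mid\Omega)>H>0$. Then there is $\rho>0$ with the following properties.
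\begin{enumerate}
\item[(1)] There are events $G_n$ with $P(G_n)\to1$ such that, for all large $n$ and all $t\in X^n$,
\[
P\big(G_n\cap\{d_n((x_0,\dots,x_{n-1}),t)<\rho\}\big)\le e^{-Hn}.
\]
\item[(2)] $\E|x(\omega,\xi)-x(\omega,\xi')|\ge2\rho$ for independent $\xi,\xi'$.
\item[(3)] $d(x,x_l)\ge\rho$ for all $l\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check that each property holds for all small $\rho$. Choose $\alpha>0$ and a finite partition $\Pa$ of $X$ with null boundaries such that the process $(\Pa(x_j))$ has entropy greater than $H+\alpha$. Choose $\tau>0$ so small that at most $e^{\alpha n}$ names of length $n$ differ from a given one in at most $2\tau n$ places. Choose $\kappa\in(0,1)$ such that, with probability greater than $1-\tau$, the point $x$ is at distance at least $\kappa$ from the atoms not containing it.

Let $G_n$ be the event that the last property fails for at most $\tau n$ of the points $x_0,\dots,x_{n-1}$, and that their $\Pa$-name has probability at most $e^{-(H+\alpha)n}$. The ergodic theorem and the Shannon--McMillan theorem give $P(G_n)\to1$. If $2\rho\le\tau\kappa$, then the names of any two points of the event in (1) differ in at most $2\tau n$ places. This proves (1).

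Property (2) holds because $x$ is not a function of $\omega$. For $l\neq 0$ we have $d(x,x_l)>0$, since a periodic process has zero entropy. Finally, let $F$ be a local approximation of $x$, viewed as a map on $\Omega\times\Xi$. For $|l|>2L$ the vectors $F$ and $F_l$ are independent given $\omega$. So the triangle inequality gives
\begin{equation}\label{indep}
\E\big(|F-F_l|\ \big|\ \omega\big)\ge\tfrac12\,\E\big(|F(\omega,q(\xi))-F(\omega,q(\xi'))|\ \big|\ \omega\big).
\end{equation}
Together with (2), this shows $\liminf_{|l|\to\infty}d(x,x_l)>0$, and (3) follows.
\end{proof}

\begin{proposition}\label{coding}
Let $\Omega$ be aperiodic and ergodic with a finite generating partition $\Q:\Omega\to Q$, and let $B,B'$ be finite Bernoulli shifts. There is $H>0$ with the following property. Suppose that $x\in\Eq(\Omega\times\Xi)$ and $g:\Omega\to X$ satisfy $h(x\mid\Omega)>H$ and $d(x,g)<\gamma$, and let $\delta>0$. Then there is $y\in\Eq(\Omega\times B\times B')$ with values in $A_x$ and $d(y,g)<\gamma$ such that, on a set of measure greater than $1-\delta$, the value of $y$ determines $\Q(\omega)$.
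\end{proposition}

\begin{proof}
Let $b$ be the size of the alphabet of $B$ and $H:=4\log(|Q|^4b)$. Take $\rho$ from Lemma \ref{ball} and let $0<\varepsilon<\rho/8$. Since $\Q$ is generating, $x$ has a local $\varepsilon$-approximation $F$ that depends on $\omega$ only through $\Q(S^j\omega)$, $|j|\le L$. For large $N$, let $y^\theta$ be given by Proposition \ref{derand}.

For a message $m$ and $L\le j<2N-L$, let $c_m(j)$ be the value of $F$ on the $\Q$-letters of $m$ and the letters of $\theta_{m,\cdot}$ at the places $j-L,\dots,j+L$. Put $n:=\lfloor N/3\rfloor-2L$ and
\[
c_{m,i}:=(c_m(i),\dots,c_m(i+n-1)),\qquad L\le i\le2N-L-n.
\]
Fix three disjoint intervals of length $n+2L$ in $[0,N)$. Let $J$ be one of them and $J^\circ$ the set of its $n$ middle points. If $J$ contains no marker of $\omega$, then it lies in one block. If this block starts at $s$ and has message $m$, then
\[
(g^\theta_j)_{j\in J^\circ}=c_{m,i},\qquad i=\min J^\circ-s .
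\]
In this situation we call $J$ \textbf{ambiguous} if $d_n(c_{m,i},c_{m',i'})<\rho/2$ for some $(m',i')\ne(m,i)$.

We claim that the probability of this event, with respect to $(\omega,\beta,\theta)$, tends to zero as $N\to\infty$. To see this, choose $\omega,\beta,\xi$ and a code $\tilde\theta$ independently. Let $\theta$ be obtained from $\tilde\theta$ by putting $\theta_{m,j}:=q(\xi_{s+j})$, $0\le j<2N$, for the above $m$ and $s$. Then $(\omega,\beta,\theta)$ has the required law, and $c_m(j)=F_{s+j}$, where $F$ is viewed as a map on $\Omega\times\Xi$. We distinguish three cases.

First let $m'\ne m$. Then $c_{m',i'}$ is determined by $\tilde\theta$, which is independent of $(\omega,\xi)$. By the ergodic theorem, with probability tending to one, $c_{m,i}$ is within $\rho/2$ of $(x_j)_{j\in J^\circ}$. So by Lemma \ref{ball}(1) this case has probability at most
\[
o(1)+2N\,|Q|^{4N+1}b^Ne^{-Hn}=o(1).
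\]

Next let $m'=m$ and $l:=i'-i$ with $0<|l|\le2L$. Then $d_n(c_{m,i},c_{m,i'})$ is the average of $|F_j-F_{j+l}|$ over $J^\circ$. It converges in probability to $d(F,F_l)\ge\rho-2\varepsilon>\rho/2$, and there are only $4L$ such $l$.

Finally let $m'=m$ and $2L<|l|\le2N$. The right-hand side of (\ref{indep}) does not depend on $l$ and has mean at least $\rho-\varepsilon$. By the ergodic theorem, for $\omega$ outside a set of measure $o(1)$, the same average has conditional expectation at least $3\rho/4$ for all these $l$. Given $\omega$, it is a function of at most $2(n+2L)$ independent letters, each of which changes it by at most $2(2L+1)/n$. By the bounded differences inequality \cite{Mc}, it is less than $\rho/2$ with probability at most $e^{-cn}$, where $c>0$ depends only on $L$ and $\rho$. Summation over $l$ proves the claim.

For a given code, call a point of $\Omega\times B\times B'$ good if none of the three intervals is ambiguous, $y^\theta_j=T^jy^\theta$ for all $j\ge0$, and
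\[
\sum_{j=0}^{N-1}|y^\theta_j-g^\theta_j|<\rho n/4 .
\]
For large $N$ we have $n\ge N/4$. By Markov's inequality, the set of points that are not good has expected measure at most $192\varepsilon/\rho+o(1)$. We first choose $\varepsilon$ small and then $N$ large. By (\ref{law}) and Proposition \ref{derand}, there is a code for which $d(y^\theta,g)<\gamma$ and the good points have measure greater than $1-\delta$.

Consider two good points at which $y:=y^\theta$ has the same value. Then the $y_j$, $j\ge0$, agree as well. Each of the points has at most one marker in $[0,N)$, so one of the three intervals contains no marker of either. The two corresponding words $c_{m,i}$ and $c_{m',i'}$ are at distance less than $\rho/2$, whence $(m,i)=(m',i')$. Thus the two blocks have the same message and start at the same place $s$. Since $|s|\le2N$, the message contains $\Q(\omega)$ at the place $-s$.
\end{proof}

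\begin{theorem}\label{relative}
Let $Y$ be an ergodic system of finite entropy and suppose that $v\in\Eq(Y\times\Xi)$ is not a function on $Y$ alone. Then $T$ realizes every ergodic extension $\Omega$ of $Y$ with $h(\Omega)>h(Y)$, by a measure whose support contains the support of the law of $v$.
\end{theorem}

\begin{proof}
By the theorems of Austin and Ornstein, $\Omega=\widetilde Y\times\prod_{k\ge1}B_k$, where $\widetilde Y$ has finite entropy and contains $Y$, and the $B_k$ are finite Bernoulli shifts. For $k\ge1$ the factor $\Omega_k:=\widetilde Y\times B_1\times\dots\times B_k$ is aperiodic and ergodic, and it has a finite generating partition by \cite{Kr}. We regard $v$ as an element of $\Eq(\Omega_k\times\Xi)$.

Let $\Eq_0$ be the set of maps in $\bigcup_k\Eq(\Omega_k)$ with values in $A_v$. It is non-empty by Lemma \ref{iter}. We apply Baire's theorem in its closure $\overline{\Eq_0}\subset\Eq(\Omega)$.

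Let $U\subset X$ be open with $P(v\in U)>0$. The set of $y$ with $P(y\in U)>0$ is open. To see that it is dense, let $g\in\Eq_0$ be defined on $\Omega_k$ and let $\gamma>0$. Take $w$ from Lemma \ref{noise}(1), scaled so that $d(w,0)<\gamma$, and put $x:=g+w$. Given $\omega$, the law of $x$ has support $A_v(\omega)$. Hence $P(x\in U)>0$, that is, $\E\varphi(x)>0$ for $\varphi(u):=\min\{1,\dist(u,X\setminus U)\}$. We apply Proposition \ref{derand} with $B_{k+1}$ and $B_{k+2}$. At least half of the codes satisfy $d(y^\theta,g^\theta)<24\varepsilon$. If $\varepsilon$ is small and $N$ is large, then by (\ref{law}) one of them gives $y^\theta\in\Eq_0$ with $d(y^\theta,g)<\gamma$ and $\E\varphi(y^\theta)>0$.

Next let $D$ be a measurable set from one of the factors $\Omega_k$, and let $\delta>0$. Consider the set of $y$ for which there is a continuous $\varphi:X\to[0,1]$ with $\E|\varphi(y)-1_D|<\delta$. It is open. Given $g\in\Eq_0$ and $\gamma>0$, take $k$ so large that both $g$ and $D$ are defined on $\Omega_k$, and a finite generating partition $\Q$ of $\Omega_k$ such that $D$ is a union of atoms. Let $H$ be given by Proposition \ref{coding} for $B_{k+1},B_{k+2}$, and take $w$ from Lemma \ref{noise}(2). The proposition applies to $x:=g+w$. It gives $y\in\Eq_0$ with $d(y,g)<\gamma$ whose value determines $1_D$ on a set $G$ of measure greater than $1-\delta$.

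Give $\Omega$ a Polish topology. By Lusin's theorem there are compact subsets of $G\cap D$ and $G\setminus D$, of total measure greater than $1-\delta$, on which $y$ is continuous. Their images are disjoint compact sets, and Urysohn's lemma provides $\varphi$. So the second set is dense too.

Let $U$ run through the admissible members of a countable base, $D$ through a countable family generating the $\sigma$-algebra of $\Omega$, and $\delta$ through a null sequence. A map $y$ in all the corresponding sets generates the $\sigma$-algebra of $\Omega$ modulo null sets. It is therefore an isomorphism of $\Omega$ onto $(X,\nu,T)$, where $\nu$ is the law of $y$, and $\nu$ has the required support.
\end{proof}

\section{An operator that omits a given system of zero entropy}
The following construction uses a norm that allows only slow growth of the total mass in combinations such as that of Lemma \ref{step}.

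\begin{proposition}\label{example}
Let $\Omega$ be a system of zero entropy. There is an invertible operator $T$ on a separable reflexive Banach space which has a Bernoulli measure of full support and for which $\Eq(\Omega)=\{0\}$.
\end{proposition}

\begin{proof}
By \cite{Kr2} there is a uniquely ergodic subshift $(\Sigma,R)$ over a finite alphabet whose invariant measure $\mu$ makes it isomorphic to a finite Bernoulli shift. Every power $R^\ell$, $\ell\ge1$, is uniquely ergodic as well, since its invariant measures are absolutely continuous with respect to $\mu$. Let $\Pa_1\le\Pa_2\le\dots$ be finite partitions that together generate the $\sigma$-algebra of $\Omega$, and put $\tau_j:=4^{-j}$.

We choose integers $\ell_0=1$ and $\ell_j=n_j\ell_{j-1}$ inductively, and denote by $\D_j$ the finite algebra on $\Sigma$ generated by the coordinates in $[0,2\ell_j)$. With $\ell=\ell_{j-1}$, we take $n_j\ge2$ so large that the following two conditions hold.
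\begin{enumerate}
\item[(A)] If the functions $\varphi_i$ are $\D_{j-1}$-measurable, $|\varphi_i|\le1$ and $|\int\varphi_i\,d\mu|\le\tau_j/2$, then
\[
\mu\Big(\Big|\frac1{n_j}\sum_{i=0}^{n_j-1}\varphi_i\circ R^{i\ell}\Big|>\tau_j\Big)\le\tau_{j+1}^2 .
\]
\item[(B)] If $\omega\mapsto D(\omega)\in\D_{j-1}$ is measurable with respect to $\bigvee_{0\le i<\ell}S^{-i}\Pa_j$ and $\mu(D(\omega))\le\tau_j^2$, then
\[
\E\max_{\xi\in\Sigma}\frac1{n_j}\sum_{i=0}^{n_j-1}1_{D(S^{i\ell}\omega)}(R^{i\ell}\xi)\le2\tau_j^2 .
\]
\end{enumerate}
Condition (A) holds for large $n_j$ by mixing and Chebyshev's inequality, since the $\varphi_i$ range over a bounded subset of a finite-dimensional space. In (B) there are only finitely many maps $D$. Fix one, choose a maximizing point $\xi(\omega)$ measurably, and average the laws of $(S^{i\ell}\omega,R^{i\ell}\xi(\omega))$ over $i$. As $n_j\to\infty$, every limit point of these averages is a joining of $(\Omega,S^\ell)$ and $(\Sigma,\mu,R^\ell)$. Systems of zero entropy are disjoint from Bernoulli shifts (cf.\ \cite{Gl}), so this joining is the product measure. Hence the upper limit of the left-hand side of (B) is at most $\tau_j^2$.

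For a complex measure $m$ on $\Sigma$, let $\|m\|_j$ be its total variation on the algebra generated by the coordinates in $[-2\ell_j,2\ell_j]$. Let $X$ be the completion of the span of $\{\delta_\xi-\mu:\xi\in\Sigma\}$ under
\[
\|m\|:=\Big(\sum_{j\ge1}4^{-j}\|m\|_j^2\Big)^{1/2}.
\]
It is a closed subspace of an $\ell_2$-sum of finite-dimensional spaces, hence separable and reflexive. Its elements are finitely additive measures of total mass zero on the cylinder sets. The push-forward by $R$ defines an operator $T$ with $\|T^{\pm1}\|\le2$. The map $\xi\mapsto\delta_\xi-\mu$ is continuous and equivariant, with mean zero. We may assume that $\supp\mu=\Sigma$. Then the support of the law of this map has closed affine hull $X$. Since $\Sigma$ is a factor of $\Xi$, Lemma \ref{noise}(1), over the one-point system, gives a Bernoulli measure of full support.

Suppose that $0\ne y\in\Eq(\Omega)$. Then there is a function $\varphi$ of finitely many coordinates, with $|\varphi|\le1$ and $\int\varphi\,d\mu=0$, such that $f(\omega):=\int\varphi\,dy(\omega)$ is not almost everywhere zero. By equivariance we may assume that these coordinates are non-negative. Choose $M$ such that $b:=\min\{1,|f|\}1_{\{\|y\|\le M\}}$ has mean $c>0$. Then choose $j_0$ such that $\varphi$ is $\D_{j_0-1}$-measurable and $2^{1-j_0}M<c/4$.

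Let $G_j$ be the event that $\|y_n\|\le M$ for some $0\le n<\ell_j$, and let $\lambda_j^\omega$ be the variation of the restriction of $y(\omega)$ to $\D_j$. On $G_j$ its total mass is at most $2^jM$. For $j\ge j_0$ we define sets $D_j(\omega)\in\D_j$ with $\mu(D_j(\omega))\le\tau_{j+1}^2$, and we put
\[
b_j(\omega):=1_{G_j}(\omega)\min\{1,\lambda_j^\omega(D_j(\omega))\}.
\]

For $j=j_0$ and $\ell=\ell_{j-1}$, let $D_j(\omega)$ be the set in (A) for $\varphi_i=t_i\varphi$, where $|t_i|=1$ and $t_if(S^{i\ell}\omega)\ge0$. On $G_j$ we have
\[
\frac1{n_j}\sum_i|f(S^{i\ell}\omega)|=\int\frac1{n_j}\sum_i\varphi_i\circ R^{i\ell}\,dy(\omega)\le\tau_j2^jM+\lambda_j^\omega(D_j(\omega)).
\]
The average of the numbers $b(S^{i\ell}\omega)$ is at most one and vanishes off $G_j$. So it is at most $2^{-j}M+b_j(\omega)$, and $\E b_{j_0}\ge c-2^{-j_0}M$. The map $D_{j_0}$ takes finitely many values. We alter it on a set of measure less than $c/4$, without adding new values, so that it becomes $\Pa_k$-measurable for some $k$. This decreases $\E b_{j_0}$ by less than $c/4$.

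For $j>j_0$ and $\ell=\ell_{j-1}$, let $D_j(\omega)$ be the set in (A) for $\varphi_i=1_{D_{j-1}(S^{i\ell}\omega)}$. It is measurable in $\omega$ with respect to $\bigvee_{0\le i<\ell_j}S^{-i}\Pa_k$. We have $b_{j-1}(S^{i\ell}\omega)\le\int\varphi_i\circ R^{i\ell}\,d\lambda_j^\omega$, and the left-hand side vanishes off $G_j$. The preceding argument gives $\E b_j\ge\E b_{j-1}-2^{-j}M$. Consequently, $\E b_j\ge c/2$ for all $j\ge j_0$.

On the other hand, for $j>\max\{k,j_0\}$, condition (B) and Markov's inequality give $\E b_j\le P(D_j\ne\emptyset)\le2\tau_j$. This is a contradiction.
\end{proof}

\section{Connection of entropy to the unimodular spectrum}
In this section $X$ is a separable complex Banach space, and Lebesgue measure on $\T$ is normalized. A bound for the resolvent shows that long pieces of scalar orbits lie close to a subspace of small dimension. Such a subspace admits only few sign patterns.

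\begin{proposition}\label{null}
If $\sigma(T)\cap\T$ has Lebesgue measure zero, then every invariant probability measure $\mu$ for $T$ has zero entropy.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a functional of norm one and $t\in\R$ with $\mu(\Reee\Lambda=t)=0$. Countably many half-spaces $\{\Reee\Lambda>t\}$ of this kind generate the Borel $\sigma$-algebra. So it suffices to show that the process $s_n(x):=1_{\{\Reee\Lambda(T^nx)>t\}}$ has zero entropy.

Let $0<\delta<1/4$ and cover $\sigma(T)\cap\T$ by a finite union $O$ of open arcs of measure less than $\delta$. Let $M$ bound the resolvent on $\T\setminus O$. For $z^N=1$ we have
\[
(zI-T)\sum_{n=0}^{N-1}z^{-n-1}T^nx=x-T^Nx .
\]
Let $W\subset\C^N$ be spanned by the vectors $(z^n)_{0\le n<N}$ with $z^N=1$ and $z\in O$. For large $N$ its real dimension is at most $2\delta N$. Let $(u_n(x))_n$ be the orthogonal projection of $(\Lambda(T^nx))_{0\le n<N}$ onto $W$. Parseval's identity gives
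\[
\sum_{n=0}^{N-1}|\Lambda(T^nx)-u_n(x)|^2\le M^2\|x-T^Nx\|^2 .
\]
Put $s'_n:=1_{\{\Reee u_n>t\}}$. For every $\kappa>0$, the expected proportion of indices $n<N$ with $s_n\ne s'_n$ is at most
\[
\mu(|\Reee\Lambda-t|\le\kappa)+\int\min\Big\{1,\frac{M^2\|x-T^Nx\|^2}{\kappa^2N}\Big\}\,d\mu(x).
\]
The integral tends to zero, since $x$ and $T^Nx$ both have law $\mu$. As $\kappa$ is arbitrary, the expected proportion tends to zero. By Fano's inequality,\[
H(s_0,\dots,s_{N-1}\mid s'_0,\dots,s'_{N-1})=o(N).
\]

Any $N$ affine hyperplanes cut $\R^k$ into at most $\sum_{j\le k}\binom Nj$ open regions. After a sufficiently small increase of $t$, each value of $(s'_n)_{n<N}$ is attained on such a region of $W$. Hence there are at most $\sum_{j\le2\delta N}\binom Nj$ values, and the entropy of $(s_n)$ is at most $-2\delta\log(2\delta)-(1-2\delta)\log(1-2\delta)$. Now let $\delta\to0$.
\end{proof}

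For the converse we use the shift operator for holomorphic functions that is considered in \cite{Be}.

\begin{proposition}\label{shift}
Every compact set $K$ satisfying condition (c) of Theorem \ref{spec} is the spectrum of an operator on $\ell_2$ that has a Bernoulli measure of full support.
\end{proposition}

\begin{proof}
Let $H_0$ be the Fr\'echet space of holomorphic functions on $\C\setminus K$ that vanish at infinity, and put $Tf(z):=zf(z)-\lim_{\zeta\to\infty}\zeta f(\zeta)$. For $\lambda\in K$, the function $e_\lambda(z):=1/(z-\lambda)$ satisfies $Te_\lambda=\lambda e_\lambda$. For $\lambda\notin K$, the inverse of $\lambda I-T$ maps $f$ to $(f(z)-f(\lambda))/(\lambda-z)$.

Let $E$ be the support of the restriction of Lebesgue measure to $K\cap\T$, and $W$ the span of the $e_\lambda$ with $\lambda\in E$. We claim that the closure of $W$ in $H_0$ contains $e_\lambda$ for every $\lambda\in K$. A continuous functional vanishing on $W$ is given by a measure $m$ with compact support in $\C\setminus K$. The function $\psi(\lambda):=\int(z-\lambda)^{-1}dm(z)$ is holomorphic near $K$ and vanishes on $E$. The points of $K$ near which $\psi$ is not identically zero form a closed and open subset of $K$, in which $\psi$ has finitely many zeros. By (c) this subset is empty. The claim follows from the Hahn--Banach theorem.

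Choose $(\lambda_n)$ in $K$ such that each tail is dense in $K$, and $f_n\in W$ with $f_n-e_{\lambda_n}\to0$ in $H_0$. The set $\mathcal{M}:=\{e_\lambda:\lambda\in K\}\cup\{f_n:n\ge1\}$ is bounded in $H_0$. Let $U_k$ consist of the points of a fixed open disc containing $K$ whose distance from $K$ exceeds $1/k$. Choose $c_k>0$ with
\[
\sum_kc_k\Big(1+\sup_{f\in\mathcal{M}}\int_{U_k}|f|^2\Big)<\infty ,
\]
where the integrals are taken with respect to area. The functions $f\in H_0$ with $\|f\|^2:=\sum_kc_k\int_{U_k}|f|^2<\infty$ form a separable Hilbert space, which is continuously embedded in $H_0$. By the above formulas and the closed graph theorem, $T$ and $(\lambda I-T)^{-1}$, $\lambda\notin K$, are bounded on it.

By dominated convergence, $\lambda\mapsto e_\lambda$ is norm continuous and $\|f_n-e_{\lambda_n}\|\to0$. Hence the norm closure $X$ of $W$ contains $e_\lambda$ for every $\lambda\in K$. It is infinite-dimensional and invariant under $T$ and the above inverses. Thus $\sigma(T|_X)=K$.

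The measure is the usual Gaussian one, cf.\ \cite{BG}. The vectors $u_n:=\int_E\lambda^{-n}e_\lambda\,|d\lambda|$, $n\in\Z$, satisfy $Tu_n=u_{n-1}$ and $\sum\|u_n\|^2<\infty$. Their span is dense in $X$ by the uniqueness of Fourier coefficients. For independent standard complex Gaussian variables $\gamma_n$, the vector $\sum_n\gamma_nu_n$ is an equivariant function of $(\gamma_n)$, and its law has full support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Austin's theorem, the natural extension of $\mu$ splits as $Y\times B$, where $B$ is a Bernoulli shift and $h(Y)<\min\{\varepsilon,h(\mu)\}$. If $\mu$ is Bernoulli, we take $Y$ trivial. Since $B$ is a factor of $\Xi$, the projection to $X$ gives $v\in\Eq(Y\times\Xi)$ with law $\mu$. It is not a function on $Y$ alone, because $h(Y)<h(\mu)$. Now Theorem \ref{relative} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
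An ergodic extension of $\mu$ is an extension of $Y$ of larger entropy, and every ergodic system has an ergodic joining with $\mu$. This gives (1). For (2), choose $\varepsilon$ below the given number and take the product of $Y$ with a suitable Bernoulli shift. Part (3) and the statement on supports are immediate.

For (4), take $v\in\Eq(Y\times\Xi)$ as in the preceding proof. It is now Bochner integrable. Enlarging $Y$ by an independent Bernoulli shift, we may assume that $Y$ is aperiodic. There are a functional $\Lambda$ and a character $\chi(\xi)=\exp(2\pi i\sum_{n\in I}k_n\xi_n)$, with $I$ finite and non-empty and all $k_n\in\Z\setminus\{0\}$, such that
\[
f(\omega):=\int\Lambda(v(\omega,\xi))\,\chi(\xi)\,d\xi
\]
is not almost everywhere zero. Choose $D\subset Y$ with $\int_Df\ne0$ whose return times exceed $2(\max I-\min I)$.

Put $\xi'_n:=\xi_n$ if $n\in s+I$ for some $s$ with $S^s\omega\in D$, and let the remaining $\xi'_n$ be new independent uniform variables. Then $\xi'$ is again an i.i.d.\ sequence. All the coordinates in $I$ are kept precisely when $\omega\in D$, so that
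\[
\E\,\Lambda(v)\chi(\xi')=\int_Df\ne0 .
\]
Hence $\E(v\mid\xi')$ is a non-constant element of $\Eq(\Xi)$, and Theorem \ref{relative} applies with trivial $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
A realization of a non-trivial factor of $\Omega$ would give a non-zero element of $\Eq(\Omega)$. So the operator from Proposition \ref{example} has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
Part (1) is Proposition \ref{null}. In part (2), Proposition \ref{shift} and Corollary \ref{cor}(3) show that (c) implies (b). Realizing a Bernoulli shift shows that (b) implies (a).

Assume (a), and let $K_0$ be non-empty, closed and open in $K$. The Riesz projection for $K_0$ maps the given measure to an invariant measure of full support on its non-zero range. This is a non-trivial factor, so it has positive entropy. The restriction of the operator to that range has spectrum $K_0$, and (c) follows from part (1).
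\end{proof}

Corollary \ref{cor} and Theorem \ref{spec} leave two problems open.

\begin{question}
\begin{enumerate}
\item[(a)] Can the moment condition in Corollary \ref{cor}(4) be dropped?
\item[(b)] Which compact sets are spectra of operators with a strongly mixing invariant measure of full support?
\end{enumerate}
\end{question}

\end{document}
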